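# The pcf theorem at the weak saturation number

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Shelah proved the pcf theorem for $\prod\lambda_i/I$, except for the existence of one generator, when the $\lambda_i$ lie above the weak saturation number $\operatorname{wsat}(I)$. We supply that generator in ZFC. We then settle the boundary case: the pcf theorem for $\operatorname{wsat}(I)\le\min\lambda_i$ holds in $L$, and its failure is equiconsistent with a measurable cardinal. It can fail with $\lambda_i=\operatorname{wsat}(I)=\aleph_1$. There need then be no largest possible cofinality, and the cofinality of the product can exceed their supremum.*

## §0 Introduction

Let $\bar\lambda=\langle\lambda_i:i\in X\rangle$ be regular cardinals and $I$ an ideal on $X$. The pcf theorem describes $\prod\bar\lambda/I$ through generators, one for each cofinality of an ultraproduct $\prod\bar\lambda/D$ with $D\cap I=\emptyset$ (see 1.1). It implies that the set $\operatorname{pcf}_I(\bar\lambda)$ of these cofinalities has a last element, equal to $\operatorname{cf}(\prod\bar\lambda/I)$. For the classical case $|X|<\min\bar\lambda$, see [Sh-g] or [AM].

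In [Sh506] Shelah replaced the size of $X$ by $\operatorname{wsat}(I)$, the least $\theta$ such that there are no $\theta$ pairwise disjoint subsets of $X$ outside $I$. His hypothesis is

$$(*)\qquad \operatorname{wsat}(I)\le\theta\le\liminf\nolimits_I\bar\lambda\quad\text{and}\quad \prod\bar\lambda/I\ \text{ is }\theta^+\text{-directed}.$$

From it he obtained everything except a generator for $\theta^+$, for which he also assumed a continuity condition on $\theta^+$ [Sh506, 2.6, 2.12]. (Item numbers refer to the version of February 1995.) The only later treatment we know is Ahmed's [Ah]. It reproves the existence of generators when $I$ is weakly $\theta$-saturated and closed under increasing unions of length $\theta$, for some regular $\theta<\min\bar\lambda$.

Since $\operatorname{wsat}(\{\emptyset\})=|X|^+$, the exact analogue of the classical hypothesis is $\operatorname{wsat}(I)\le\min\bar\lambda$. One would like the full theorem under this assumption alone, or even under $\operatorname{wsat}(I)\le\liminf_I\bar\lambda$. We prove the following.

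**(A)** In ZFC, $(*)$ implies the full pcf theorem. No continuity condition is needed (2.5).

**(B)** The pcf theorem for $\operatorname{wsat}(I)\le\min\bar\lambda$ holds under GCH, and also if there is no inner model with a measurable cardinal. Its failure is equiconsistent with a measurable cardinal. So is the failure, together with GCH, of the theorem for $\operatorname{wsat}(I)\le\liminf_I\bar\lambda$ (3.6, 4.7).

**(C)** Relative to a measurable cardinal, it is consistent that there are ideals $I_1,I_2$ with $\operatorname{wsat}(I_\ell)=\aleph_1$ such that, for $\lambda_i=\aleph_1$,

$$\operatorname{pcf}_{I_1}(\bar\lambda)=\{\aleph_1,\aleph_2\},\qquad \operatorname{pcf}_{I_2}(\bar\lambda)=\{\aleph_{\alpha+1}:\alpha<\omega_1\},$$

while both products have cofinality above $\aleph_{\omega_1}$ (4.5).

Part (C) contradicts the equality $\operatorname{cf}(\prod\bar\lambda/I)=\sup\operatorname{pcf}_I(\bar\lambda)$ asserted for this situation in [Sh506, 4.3]. A correct formula is 3.2(4).

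We now go through the sections. The results of §1 are Shelah's, and we include short proofs in the style of [AM]. In §2 we obtain all generators. For regular $\theta$ and $\lambda>\theta^+$ the argument is essentially that of [Sh506]. It uses approachable points of cofinality $\theta$, which need not be stationary in $\theta^+$ [Mi]. Case 2 of 2.3 avoids them, and the gluing step in 2.4 handles singular $\theta$. In §3 we drop directedness, characterize when the theorem survives (3.3), and show that its failure needs large cardinals.

In §4 we build the counterexamples. Extracting irregular ultrafilters from generic ones goes back to Laver [La]; see also [Hu]. Prescribing the cofinality of an ultrapower with Cohen generics is an idea of Roitman [Ro] and Canjar [Ca]. What we add is the use of a Mahlo cardinal in 4.3 and 4.4 to get a large family of such ultrafilters whose intersection is weakly saturated.

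## §1 Basic pcf

**Notation 1.0.** $I$ is a proper ideal on $X$, each $\lambda_i$ is an infinite regular cardinal, and $\Pi=\prod_{i\in X}\lambda_i$. We write $\{f<g\}$ for $\{i:f(i)<g(i)\}$, and similarly $\{f<\varepsilon\}$ and $\{\bar\lambda\le\varepsilon\}$. A subscript on $<,\le,\subseteq$ means "modulo this ideal or filter". Without a subscript the order is pointwise.

$\operatorname{Uf}(J)$ is the set of ultrafilters on $X$ disjoint from the ideal $J$, and $\operatorname{cf}(D)=\operatorname{cf}(\Pi/D)$. An order is $\lambda$-directed if every subset of size $<\lambda$ is bounded. A $\mu$-scale is a strictly increasing cofinal sequence of length $\mu$. Finally, $\liminf_I\bar\lambda=\min\{\mu:\{\bar\lambda\le\mu\}\notin I\}$.

**Definition 1.1.**

1. $\operatorname{pcf}_I(\bar\lambda)=\{\operatorname{cf}(D):D\in\operatorname{Uf}(I)\}$.
2. $J_{<\lambda}$ is the ideal of all $A\subseteq X$ such that $\operatorname{cf}(D)<\lambda$ whenever $A\in D\in\operatorname{Uf}(I)$. Let $J_{\le\lambda}=J_{<\lambda^+}$.
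3. As in [Sh506, 2.11(1)], *the pcf theorem holds* for $(\bar\lambda,I)$ if there are sets $B_\mu\notin J_{<\mu}$, for $\mu\in\operatorname{pcf}_I(\bar\lambda)$, such that for all $\lambda$ and $\mu$:
   - (a) $\Pi/J_{<\lambda}$ is $\lambda$-directed;
   - (b) $J_{<\lambda}$ is generated by $I\cup\{B_\mu:\mu<\lambda\}$;
   - (c) $\prod(\bar\lambda\restriction B_\mu)/J_{<\mu}$ has a $\mu$-scale.

**Claim 1.2.** *If the pcf theorem holds, then $\max\operatorname{pcf}_I(\bar\lambda)$ exists and equals $\operatorname{cf}(\Pi/I)$.*

*Proof.* For large $\lambda$ we have $X\in J_{<\lambda}$, so finitely many $B_\mu$ cover $X$ modulo $I$. The largest of their indices, $\mu^*$, is $\max\operatorname{pcf}_I(\bar\lambda)$. Clearly $\mu^*\le\operatorname{cf}(\Pi/I)$.

Extend the members of the scales in (c) by zero and close under finite maxima. This gives $F\subseteq\Pi$ with $|F|\le\mu^*$. If $g\le_I f$ fails for all $f\in F$, some $D\in\operatorname{Uf}(I)$ contains all the sets $\{f<g\}$. Let $\mu$ be least with $B_\mu\in D$. Then $D\cap J_{<\mu}=\emptyset$, so the $\mu$-th scale is cofinal modulo $D$, a contradiction. $\blacksquare_{1.2}$

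**Convention 1.3.** Until the end of §3, $\theta$ is an infinite cardinal with $\operatorname{wsat}(I)\le\theta\le\liminf_I\bar\lambda$.

For $|c|<\theta$ and $f_\xi\in\Pi$, let $\sup_{\xi\in c}f_\xi\in\Pi$ be the pointwise supremum where $\lambda_i>|c|$, and $0$ elsewhere. It bounds the $f_\xi$ modulo $I$, so $\Pi/I$ is $\theta$-directed. It follows that $(*)$ holds if $\theta$ is singular. The same formula with $|c|=\theta$ gives $(*)$ if $\theta<\liminf_I\bar\lambda$.

For $\varepsilon<\theta$, let $\mathbf c_\varepsilon\in\Pi$ be $\varepsilon$ where $\lambda_i>\varepsilon$, and $0$ elsewhere.

**Claim 1.4.** *Suppose $g_\varepsilon\in\Pi$ and $g_\varepsilon\ge\sup_{\zeta<\varepsilon}g_\zeta$ for $\varepsilon<\theta$. Then for each $f\in\Pi$ there is $\varepsilon$ with $\{g_\varepsilon<f\le g_{\varepsilon+1}\}\in I$.*

*Proof.* Let $C_\varepsilon=\{g_\varepsilon<f\le g_{\varepsilon+1}\}\cap\{\bar\lambda>\varepsilon\}$. If $\zeta<\varepsilon$ and $i\in C_\varepsilon$, then $g_{\zeta+1}(i)\le g_\varepsilon(i)<f(i)$, so $i\notin C_\zeta$. Thus the $C_\varepsilon$ are pairwise disjoint, and one of them is in $I$. $\blacksquare_{1.4}$

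**Lemma 1.5.** *Let $J\supseteq I$, let $\mu>\theta$ be regular, and let $\bar f=\langle f_\alpha:\alpha<\mu\rangle$ be $\le_J$-increasing in $\Pi$. Then a single $g\in\Pi$ bounds $\bar f$ modulo every $D\in\operatorname{Uf}(J)$ with $\operatorname{cf}(D)>\mu$.*

*Proof.* Otherwise choose, for $\varepsilon<\theta$, functions $g_\varepsilon\ge\sup_{\zeta<\varepsilon}g_\zeta$, ultrafilters $D_\varepsilon\in\operatorname{Uf}(J)$ with $\operatorname{cf}(D_\varepsilon)>\mu$, and $\alpha_\varepsilon<\mu$. Require that $g_\varepsilon<_{D_\varepsilon}f_{\alpha_\varepsilon}$ and that $g_{\varepsilon+1}$ bounds $\bar f$ modulo $D_\varepsilon$. For $\alpha=\sup_\varepsilon\alpha_\varepsilon<\mu$ we get $\{g_\varepsilon<f_\alpha\le g_{\varepsilon+1}\}\in D_\varepsilon$ for all $\varepsilon$, against 1.4. $\blacksquare_{1.5}$

**Lemma 1.6.** *Assume $(\ast)$. Then $\Pi/J_{<\lambda}$ is $\lambda$-directed for every $\lambda$. Hence, for $D\in\operatorname{Uf}(I)$, we have $\operatorname{cf}(D)\ge\lambda$ iff $D\cap J_{<\lambda}=\emptyset$.*

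*Proof.* Let $J=J_{<\lambda}$. We bound $F\subseteq\Pi$ by induction on $\mu=|F|<\lambda$. For $\mu\le\theta$ use $(*)$. Otherwise the induction hypothesis lets us replace $F$ by a $\le_J$-increasing sequence $\langle f_\alpha:\alpha<\mu\rangle$. If $\mu$ is singular, bound a short cofinal subsequence.

If $\mu$ is regular, take $g$ from 1.5. A set $\{g<f_\alpha\}$ outside $J$ would belong to some $D\in\operatorname{Uf}(I)$ with $\operatorname{cf}(D)\ge\lambda$. Such a $D$ is disjoint from $J$, contrary to the choice of $g$. $\blacksquare_{1.6}$

**Lemma 1.7.** *Assume $(\ast)$ and let $\lambda\in\operatorname{pcf}_I(\bar\lambda)$. Some $\langle f_\alpha:\alpha<\lambda\rangle$ in $\Pi$ is cofinal modulo every $D\in\operatorname{Uf}(I)$ with $\operatorname{cf}(D)=\lambda$.*

*Proof.* By $(*)$, $\lambda>\theta$. Suppose there is no such sequence. Using 1.6, choose for $\varepsilon<\theta$ a $\le_{J_{<\lambda}}$-increasing sequence $\langle f^\varepsilon_\alpha:\alpha<\lambda\rangle$, an ultrafilter $D_\varepsilon\in\operatorname{Uf}(I)$ and $h_\varepsilon\in\Pi$ such that:

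- (i) $f^\varepsilon_\alpha\ge\sup_{\zeta<\varepsilon}f^\zeta_\alpha$;
- (ii) $\operatorname{cf}(D_\varepsilon)=\lambda$, and $f^\varepsilon_\alpha<_{D_\varepsilon}h_\varepsilon$ for all $\alpha$;
- (iii) $\langle f^{\varepsilon+1}_\alpha:\alpha<\lambda\rangle$ is cofinal modulo $D_\varepsilon$.

Let $h$ bound all the $h_\varepsilon$ modulo $I$. For large $\alpha$ we have $\{f^\varepsilon_\alpha<h\le f^{\varepsilon+1}_\alpha\}\in D_\varepsilon$ for all $\varepsilon<\theta$, against 1.4. $\blacksquare_{1.7}$

## §2 Normality of every $\lambda\in\operatorname{pcf}_I(\bar\lambda)$

In this section we assume $(*)$. Fix $\lambda\in\operatorname{pcf}_I(\bar\lambda)$ and put $J=J_{<\lambda}$. Let $\Sigma=\{\theta\}$ if $\theta$ is regular. Otherwise let $\Sigma$ be the set of infinite regular cardinals below $\theta$.

**Fact 2.1** ([Sh420, §1]; see also [Ei]). *Let $\sigma$ be regular with $\sigma^+<\lambda$. There are sets $e^\sigma_\beta\in[\lambda]^{<\sigma}$, for $\beta<\lambda$, such that stationarily many $\delta<\lambda$ have a cofinal subset $c$ of order type $\sigma$ with $\{c\cap\gamma:\gamma<\delta\}\subseteq\{e^\sigma_\beta:\beta<\delta\}$.*

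**Definition 2.2.** Let $\bar f=\langle f_\alpha:\alpha<\lambda\rangle$ be a sequence in $\Pi$. A limit ordinal $\delta<\lambda$ of cofinality $\le\theta$ is *flat* if it has a cofinal subset $c$ of order type $\operatorname{cf}(\delta)$ such that
$$(\forall\gamma<\delta)(\exists\alpha<\delta)\quad \sup_{\xi\in c\cap\gamma}f_\xi\le_J f_\alpha .$$
We call $\bar f$ *flat* if it is $<_J$-increasing and, for each $\sigma\in\Sigma$, has stationarily many flat points of cofinality $\sigma$.

**Lemma 2.3.** *For every $\langle f'_\alpha:\alpha<\lambda\rangle$ in $\Pi$ there is a flat $\bar f$ with $f'_\alpha\le_J f_\alpha$ for all $\alpha$.*

*Proof.* **Case 1:** *$\theta$ is singular or $\lambda>\theta^+$.* Then 2.1 applies to each $\sigma\in\Sigma$. By 1.6, choose $f_\alpha$ strictly above, modulo $J$, each of the following fewer than $\lambda$ functions:

- $f'_\alpha$, and $f_\beta$ for $\beta<\alpha$;
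- $\sup_{\xi\in e^\sigma_\beta}f_\xi$, for $\sigma\in\Sigma$ and $\beta<\alpha$ with $e^\sigma_\beta\subseteq\alpha$.

Every $\delta$ as in 2.1 is then flat.

**Case 2:** *$\theta$ is regular and $\lambda=\theta^+$.* Let $h\in\Pi$ bound all the $\mathbf c_\varepsilon$ modulo $I$. Then $\{h\le\varepsilon\}\in I$ for all $\varepsilon<\theta$. Fix injections $\pi_\alpha:\alpha\to\theta$ for $\alpha<\lambda$, and define recursively
$$f_\alpha(i)=\sup\bigl(\{f'_\alpha(i)\}\cup\{f_\beta(i)+1:\beta<\alpha,\ \pi_\alpha(\beta)<h(i)\}\bigr).$$
Since $h(i)<\lambda_i$, we have $f_\alpha\in\Pi$. For $\beta<\alpha$ we have $f_\beta<f_\alpha$ on $\{h>\pi_\alpha(\beta)\}$, so $\bar f$ is $<_I$-increasing.

Every $\delta$ of cofinality $\theta$ is flat. Indeed, let $c\subseteq\delta$ be cofinal of order type $\theta$, and let $\gamma<\delta$. Then $\varepsilon=\sup\pi_\gamma[c\cap\gamma]<\theta$, and $\sup_{\xi\in c\cap\gamma}f_\xi\le f_\gamma$ on $\{h>\varepsilon\}$. $\blacksquare_{2.3}$

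**Lemma 2.4.** *If $\bar f$ is flat and $g\in\Pi$, then the sets $A_\alpha=\{g<f_\alpha\}$ are eventually constant modulo $J$.*

*Proof.* The $A_\alpha$ are $\subseteq_J$-increasing. Call a set *$\rho$-large* if it includes $\rho$ pairwise disjoint sets outside $J$. A $\subseteq_J$-superset of a $\rho$-large set is $\rho$-large. Let $P(\rho)$ say that for every $\alpha<\lambda$ there is $\beta<\lambda$ with $A_\beta\setminus A_\alpha$ $\rho$-large. We first prove:

$(\otimes)$ If $\sigma\in\Sigma$ and $P(\rho_\zeta)$ holds for all $\zeta<\sigma$, then $P(\sum_{\zeta<\sigma}\rho_\zeta)$ holds.

Given $\alpha^*<\lambda$, choose a flat $\delta>\alpha^*$ of cofinality $\sigma$ which is closed under functions $\alpha\mapsto\beta$ witnessing each $P(\rho_\zeta)$. Let $c$ witness flatness, and put
$$Y_\gamma=\bigcup_{\xi\in c\cap\gamma}A_\xi\qquad(\gamma<\delta).$$
These sets increase under true inclusion. Every $A_\alpha$ with $\alpha<\delta$ is $\subseteq_J$ some $Y_\gamma$. Conversely, by flatness,
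$$Y_\gamma\subseteq_I\{g<\sup\nolimits_{\xi\in c\cap\gamma}f_\xi\}\subseteq_J A_\alpha$$
for some $\alpha<\delta$.

So we can choose increasing $\gamma_\zeta<\delta$, for $\zeta<\sigma$, with $A_{\alpha^*}\subseteq_J Y_{\gamma_0}$ and with $Y_{\gamma_{\zeta+1}}\setminus Y_{\gamma_\zeta}$ being $\rho_\zeta$-large. These differences are pairwise disjoint, and each is $\subseteq_J A_\delta\setminus A_{\alpha^*}$. This proves $(\otimes)$.

If the lemma fails, then $P(1)$ holds. So $(\otimes)$ gives $P(\sigma)$ for all $\sigma\in\Sigma$. If $\theta$ is singular, apply $(\otimes)$ again, with $\sigma=\operatorname{cf}(\theta)$ and $\rho_\zeta\in\Sigma$ cofinal in $\theta$. In both cases $P(\theta)$ holds, contradicting $\operatorname{wsat}(I)\le\theta$. $\blacksquare_{2.4}$

**Theorem 2.5.** *If $(\ast)$ holds, then the pcf theorem holds for $(\bar\lambda,I)$. In particular it holds if $\operatorname{wsat}(I)+\aleph_0<\liminf_I\bar\lambda$, or if $\liminf_I\bar\lambda$ is singular and at least $\operatorname{wsat}(I)$.*

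*Proof.* Clause (a) of 1.1(3) is 1.6. With $\lambda$ and $J$ as above, apply 2.3 to the sequence from 1.7 to get $\bar f$. Take $g$ from 1.5. By 2.4, $\{g<f_\alpha\}$ is eventually equal modulo $J$ to a set $B_\lambda$.

Let $D\in\operatorname{Uf}(J)$, so that $\operatorname{cf}(D)\ge\lambda$. If $\operatorname{cf}(D)=\lambda$, then $\bar f$ is cofinal modulo $D$. If $\operatorname{cf}(D)>\lambda$, then $g$ bounds $\bar f$ modulo $D$. Hence
$$B_\lambda\in D\iff\operatorname{cf}(D)=\lambda .$$
It follows that $B_\lambda\in J_{\le\lambda}\setminus J$, and that every $D\in\operatorname{Uf}(I)$ contains $B_{\operatorname{cf}(D)}$.

For (b), suppose $A\in J_{<\lambda'}$ is not in the ideal generated by $I$ and the $B_\mu$ with $\mu<\lambda'$. Take $D\ni A$ disjoint from that ideal. Then $\operatorname{cf}(D)<\lambda'$ and $B_{\operatorname{cf}(D)}\in D$, a contradiction.

For (c), let $f\in\Pi$. The sets $B_\lambda\cap\{f_\alpha\le f\}$ are $\subseteq_J$-decreasing. If none is in $J$, they all lie in one $D\in\operatorname{Uf}(J)$. Then $\operatorname{cf}(D)=\lambda$, although $f$ bounds $\bar f$ modulo $D$. So $\bar f$ restricts to a scale on $B_\lambda$.

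The last sentence of the theorem follows from 1.3. $\blacksquare_{2.5}$

## §3 Dropping directedness

By 2.5, the remaining case is
$$\operatorname{wsat}(I)\le\theta=\liminf\nolimits_I\bar\lambda,\qquad\theta\text{ regular},$$
and we assume this in 3.1–3.5.

**Definition 3.1.**

1. $h\in\Pi$ *tends to $\theta$ on $A$* if $A\cap\{h<\varepsilon\}\in I$ for all $\varepsilon<\theta$. Let $J^\infty$ be the ideal of all $A$ on which some $h\in\Pi$ tends to $\theta$. It may be improper.
2. $D\in\operatorname{Uf}(I)$ is *low* if for each $f\in\Pi$ there is $\varepsilon<\theta$ with $\{f<\varepsilon\}\in D$. Otherwise $D$ is *high*.

**Claim 3.2.**

1. *For each $f\in\Pi$ there is $\varepsilon_f<\theta$ such that $f$ tends to $\theta$ on $A_f=\{f\ge\varepsilon_f\}$.*
2. *If $A\in J^\infty\setminus I$, then the restriction of $(\bar\lambda,I)$ to $A$ satisfies $(\ast)$.*
3. *$D\in\operatorname{Uf}(I)$ is low iff $D\cap J^\infty=\emptyset$ iff $\operatorname{cf}(D)=\theta$. If $D$ is high, then $\operatorname{cf}(D)>\theta$.*
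4. *$\operatorname{cf}(\Pi/I)=\sup\operatorname{pcf}_I(\bar\lambda)+\operatorname{cf}(J^\infty,\subseteq_I)$.*

*Proof.* (1) Otherwise for each $\varepsilon<\theta$ there is $\varepsilon'<\theta$ with $\{\varepsilon\le f<\varepsilon'\}\notin I$. As $\theta$ is regular, this gives $\theta$ disjoint sets outside $I$.

(2) This is [Sh506, 4.4]. If $h$ tends to $\theta$ on $A$, then $i\mapsto\sup\{f_\xi(i):\xi<\min(h(i),\theta)\}$ bounds $\langle f_\xi:\xi<\theta\rangle$ on $A$ modulo $I$.

(3) If $D\cap J^\infty=\emptyset$, then $D$ is low by (1), and the $\mathbf c_\varepsilon$ form a $\theta$-scale modulo $D$. If $D$ meets $J^\infty$, then $D$ is clearly high, and $\operatorname{cf}(D)>\theta$ by (2).

(4) If $h$ tends to $\theta$ on $A$ and $h\le_I f$, then $A\subseteq_I A_f$. So $f\mapsto A_f$ takes cofinal sets to cofinal sets. Also $\operatorname{cf}(D)\le\operatorname{cf}(\Pi/I)$ for all $D\in\operatorname{Uf}(I)$. This proves $\ge$.

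For $\le$, let $A$ range over a cofinal subset of $J^\infty$. By (2), 2.5 and 1.2, the product on $A$ has a cofinal set $F_A$ modulo $I$ of size at most $\sup\operatorname{pcf}_I(\bar\lambda)$. By (1), the functions which agree with a member of $F_A$ on $A$ and with some $\mathbf c_\varepsilon$ off $A$ are cofinal in $\Pi/I$. $\blacksquare_{3.2}$

**Theorem 3.3.** *The following are equivalent:*

- *(a) the pcf theorem holds for $(\bar\lambda,I)$;*
- *(b) $\Pi/J_{\le\theta}$ is $\theta^+$-directed;*
- *(c) every low $D\in\operatorname{Uf}(I)$ meets $J_{\le\theta}$.*

*Proof.* (a)⇒(b) is trivial. For (b)⇒(c), let $h$ bound the $\mathbf c_\varepsilon$ modulo $J_{\le\theta}$. Every set $\{h<\varepsilon\}$ is in $J_{\le\theta}$, and a low $D$ contains one of them.

Assume (c). By 3.2(3), every $D\in\operatorname{Uf}(I)$ meets $J^\infty$ or $J_{\le\theta}$. So $X$ is the disjoint union of some $A\in J^\infty$ and $B\in J_{\le\theta}$. Also $J^\infty\cap J_{\le\theta}=I$, so $A_f\cap B\in I$ for all $f$. Hence, if $B\notin I$, the $\mathbf c_\varepsilon$ form a $\theta$-scale on $B$, and we put $B_\theta=B$.

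If $A\notin I$, the pcf theorem holds on $A$ by 3.2(2) and 2.5, and all possible cofinalities there exceed $\theta$. For $\lambda\le\theta$ we have $J_{<\lambda}=I$. For $\lambda>\theta$, the ideal $J_{<\lambda}$ is generated by $B$ and the corresponding ideal on $A$. So (a) holds. $\blacksquare_{3.3}$

For regular $\rho$, an ultrafilter is *$\rho$-decomposable* if some function into $\rho$ is unbounded on every member of it. A uniform ultrafilter on $\theta$ is *weakly normal* if every regressive function is bounded below $\theta$ on some member of it.

**Fact 3.4.**

1. ([KP]; see [Li, 2.1].) *If $\rho$ is regular, every $\rho^+$-decomposable ultrafilter is $\rho$-decomposable.*
2. ([Do, 4.5].) *Suppose there is no inner model with a measurable cardinal. Then every uniform ultrafilter on a cardinal $>\theta$ has $\theta$ members such that each point lies in only finitely many of them. In particular it is $\theta$-decomposable.*
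3. ([DJK].) *If $\theta=2^{<\theta}>\aleph_0$ is regular and carries a weakly normal ultrafilter, there is an inner model with a measurable cardinal.*

**Lemma 3.5.** *If the pcf theorem fails for $(\bar\lambda,I)$, then $\theta>\aleph_0$ and one of the following holds:*

- *($\alpha$) there is an inner model with a measurable cardinal, and $2^{2^{<\theta}}\ge\theta^{+\omega}$;*
- *($\beta$) $\{\bar\lambda<\theta\}\notin I$, and $\theta$ carries a weakly normal ultrafilter concentrating on regular cardinals.*

*Proof.* If $\theta=\aleph_0$, then $\mathcal P(X)/I$ is finite and 3.3(c) holds. So $\theta>\aleph_0$. By 3.3 there is a low $D$ each of whose members belongs to a high ultrafilter. As $D$ is low, $\{\bar\lambda>\theta\}\notin D$.

Suppose $\{\bar\lambda<\theta\}\in D$. The image of $D$ under $i\mapsto\lambda_i$ is a uniform ultrafilter on $\theta$ concentrating on regular cardinals. It is weakly normal because $D$ is low. This is ($\beta$).

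Otherwise we may restrict to $\{\bar\lambda=\theta\}$, so that $\Pi={}^X\theta$ and "high" means "$\theta$-decomposable". No member of $D$ has size $<\theta$, since such a set lies in no high ultrafilter. No member has size $\theta$ either, since an injection of it into $\theta$ would be bounded on a member of $D$. So $D$ is uniform on a set of size $>\theta$, and 3.4(2) gives the inner model.

Let $\chi=2^{<\theta}=\theta^{<\theta}$, and suppose towards a contradiction that $2^\chi<\theta^{+\omega}$.

(i) *If $D'$ is low, any $\chi$ members of $\Pi$ are each bounded below $\theta$ on one common member of $D'$.*

Together they form a map $\Phi$ into a set of size $\theta^\chi<\theta^{+\omega}$. Take $Y\in D'$ with $|\Phi[Y]|$ minimal. If $|\Phi[Y]|=\theta^{+n}$, then $D'$ is $\theta^{+n}$-decomposable, against 3.4(1). So $|\Phi[Y]|<\theta$.

(ii) *Any $\mathcal A\subseteq D$ of size $\le\chi$ is included in a high member of $\operatorname{Uf}(I)$.*

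We may assume that $\mathcal A$ is nonempty and closed under finite intersections. For $A\in\mathcal A$ choose a high $D_A\ni A$, witnessed by $h_A$. Let $E$ be an ultrafilter on $\mathcal A$ containing each set $\{A':A'\subseteq A\}$, and put $D'=\{Y:\{A:Y\in D_A\}\in E\}$. Then $\mathcal A\subseteq D'\in\operatorname{Uf}(I)$. If $D'$ were low, (i) would give $Y\in D'$ on which every $h_A$ is bounded. But $Y\in D_A$ for some $A$.

Now choose by induction on $\zeta<\theta$ a high $D_\zeta$, witnessed by $h_\zeta$. Using (ii), require that $D_\zeta$ contains every member of $D$ of the form
$$Y_s=\{i:(\forall\xi<\zeta)\ h_\xi(i)<s(\xi)\},\qquad s\in{}^\zeta\theta .$$
By (i) there is $s\in{}^\theta\theta$ with $Y_{s\restriction\zeta}\in D$ for all $\zeta$. Then $Y_{s\restriction\zeta}\setminus Y_{s\restriction(\zeta+1)}\in D_\zeta$. These are $\theta$ disjoint sets outside $I$, a contradiction. $\blacksquare_{3.5}$

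**Conclusion 3.6.**

1. *If GCH holds, or if there is no inner model with a measurable cardinal, then the pcf theorem holds whenever $\operatorname{wsat}(I)\le\min\bar\lambda$.*
2. *If both assumptions hold, for example if $V=L$, then it holds whenever $\operatorname{wsat}(I)\le\liminf_I\bar\lambda$.*

*Proof.* By 2.5 and 3.5, in a counterexample $\operatorname{wsat}(I)=\liminf_I\bar\lambda=\theta$ is regular and uncountable. Either assumption excludes 3.5($\alpha$). In (1), ($\beta$) is impossible because $\min\bar\lambda=\theta$. In (2), it is excluded by 3.4(3). $\blacksquare_{3.6}$

## §4 Counterexamples

**Definition 4.1.** Let $\theta>\aleph_0$ be regular. A *Luzin family* for $(\bar\lambda,\theta)$ is a sequence $\langle D_t:t\in T\rangle$ of ultrafilters on $X$, with $|T|\ge\theta$, such that:

- (a) $\{\bar\lambda>\varepsilon\}\in D_t$ for all $t$ and all $\varepsilon<\theta$;
- (b) $\operatorname{cf}(D_t)>\theta$ for all $t$;
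- (c) for each $f\in\Pi$ there is $\varepsilon<\theta$ such that $\{f<\varepsilon\}\in D_t$ for all but fewer than $\theta$ indices $t$.

**Claim 4.2.** *Given a Luzin family, let $I=\{A\subseteq X:(\forall t)\ A\notin D_t\}$ and $\mu_t=\operatorname{cf}(D_t)$. Then:*

1. *$\operatorname{wsat}(I)=\liminf_I\bar\lambda=\theta$.*
2. *$\theta\in\operatorname{pcf}_I(\bar\lambda)$, but $J_{\le\theta}=I$ and $\Pi/J_{\le\theta}$ is not $\theta^+$-directed. So the pcf theorem fails.*
3. *$\operatorname{cf}(\Pi/I)\ge|T|$.*
4. *Each $\mu_t$ is in $\operatorname{pcf}_I(\bar\lambda)$. Each member of $\operatorname{pcf}_I(\bar\lambda)$ other than $\theta$ is at most $\operatorname{cf}(\prod_{t\in a}\mu_t,\le)$ for some $a\in[T]^{<\theta}$.*

*Proof.* (1), (2). Suppose the sets $A_\zeta\in D_{t(\zeta)}$, for $\zeta<\theta$, are pairwise disjoint. Then the $t(\zeta)$ are distinct. Let $f$ be $\zeta$ on $A_\zeta\cap\{\bar\lambda>\zeta\}$, and $0$ elsewhere. Then $\{f=\zeta\}\in D_{t(\zeta)}$, contradicting 4.1(c). So $\operatorname{wsat}(I)\le\theta$. By 4.1(a), $\liminf_I\bar\lambda\ge\theta$.

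For an ultrafilter $E$ on $T$, let $D_E=\{A:\{t:A\in D_t\}\in E\}$. This is in $\operatorname{Uf}(I)$. If $E$ has no member of size $<\theta$, then $D_E$ is low by 4.1(c). Such an $E$ exists, so $\theta\in\operatorname{pcf}_I(\bar\lambda)$ and $\liminf_I\bar\lambda=\theta$.

Every set outside $I$ belongs to some $D_t$, so $J_{\le\theta}=I$ by 4.1(b). Now 3.3 gives (2), and 2.5 excludes $\operatorname{wsat}(I)<\theta$.

(3) As $\Pi/I$ is $\theta$-directed, we may assume $|T|>\theta$. Let $F\subseteq\Pi$ have size $<|T|$. By 4.1(c), for some $t$ every member of $F$ is bounded below $\theta$ modulo $D_t$. By 4.1(b), $F$ is not cofinal modulo $D_t$.

(4) Every $D\in\operatorname{Uf}(I)$ is some $D_E$: take $E$ containing the sets $\{t:A\in D_t\}$ for $A\in D$. If $\operatorname{cf}(D)\ne\theta$, then $E$ has a member $a$ of size $<\theta$. Let $\langle f^t_\alpha:\alpha<\mu_t\rangle$ be a scale modulo $D_t$. For $s\in\prod_{t\in a}\mu_t$ put $f_s=\sup_{t\in a}f^t_{s(t)}$. Given $f\in\Pi$, all sufficiently large $s$ satisfy $f\le_{D_t}f_s$ for every $t\in a$, and hence $f\le_D f_s$. $\blacksquare_{4.2}$

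From now on $\theta$ is a (strongly) Mahlo cardinal. For $|\Lambda|\ge\theta$, let $\mathbb Q(\Lambda)$ be the forcing of partial functions from $\Lambda$ to $\theta$ of size $<\theta$. It is ${<}\theta$-closed and $\theta^+$-c.c. A condition $p$ is *$\delta$-small* if $|p|<\delta$ and $\operatorname{ran}(p)\subseteq\delta$.

**Claim 4.3.** *Let $\dot\tau$ be a $\mathbb Q(\Lambda)$-name for an ordinal below $\theta$. There are $\delta<\theta$ and $a\in[\Lambda]^{<\theta}$ such that every $\delta$-small $p$ has a $\delta$-small extension $q$ with $\operatorname{dom}(q)\subseteq\operatorname{dom}(p)\cup a$ and $q\Vdash\dot\tau<\delta$.*

*Proof.* Fix a maximal antichain $\mathcal A$ of conditions deciding $\dot\tau$. Their domains lie in a set $\{\beta_\xi:\xi<\theta\}$. Put $a_\gamma=\{\beta_\xi:\xi<\gamma\}$.

For $\gamma<\theta$ there are fewer than $\theta$ partial functions $s$ from $a_\gamma$ to $\gamma$. For each such $s$ choose $r_s\in\mathcal A$ compatible with $s$. Let $F(\gamma)<\theta$ be so large that all these $r_s$ are partial functions from $a_{F(\gamma)}$ to $F(\gamma)$ and force $\dot\tau<F(\gamma)$. Since $\theta$ is Mahlo, some regular uncountable $\delta<\theta$ is closed under $F$. Put $a=a_\delta$.

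Let $p$ be $\delta$-small. By regularity of $\delta$, $s=p\restriction a$ is a partial function from $a_\gamma$ to $\gamma$ for some $\gamma<\delta$. As $\operatorname{dom}(r_s)\subseteq a$, the union $q=p\cup r_s$ is a condition, and it is as required. $\blacksquare_{4.3}$

**Lemma 4.4.** *Suppose $\mathbb Q(\Lambda)$ forces that $\dot W$ is an ultrafilter of the ground model algebra $\mathcal P(X)$, and that:*

- *(a) $\{\bar\lambda>\varepsilon\}\in\dot W$ for all $\varepsilon<\theta$;*
- *(b) each ground model $f\in\Pi$ is constant on a member of $\dot W$, with a value $\dot\tau_f<\theta$.*

*Suppose also that:*

- *(c) for each $\beta\in\Lambda$ there is $x_\beta\in\Pi$ such that $\dot\tau_{x_\beta}$ is forced to be the value of the generic function at $\beta$.*

*Let $|T|\ge\theta$, and let $\mu_t>\theta$ be regular cardinals with $\sum_{t\in T}\mu_t\le|\Lambda|$. Then, in the ground model, there is a Luzin family $\langle D_t:t\in T\rangle$ for $(\bar\lambda,\theta)$ with $\operatorname{cf}(D_t)=\mu_t$.*

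*Proof.* Choose distinct $\beta(t,\alpha)\in\Lambda$ for $t\in T$ and $\alpha<\mu_t$. Put $\Lambda_{t,\alpha}=\{\beta(t,\alpha'):\alpha'<\alpha\}$ and $\Lambda_t=\Lambda_{t,\mu_t}$.

For $f\in\Pi$, let $\delta_f$ and $a_f$ be given by 4.3 for $\dot\tau_f$. Let $\mathcal A_f$ be a maximal antichain deciding $\dot\tau_f$, and let $b_f$ be the union of the domains of its members. Then $|b_f|\le\theta$.

Fix $t$, and consider the following sets:

- (i) $\{f<\delta_f\}$, whenever $a_f\cap\Lambda_t=\emptyset$;
- (ii) $\{f<x_{\beta(t,\alpha)}\}$, whenever $\alpha<\mu_t$ and $b_f\cap\Lambda_t\subseteq\Lambda_{t,\alpha}$;
- (iii) $\{\bar\lambda>\varepsilon\}$, for $\varepsilon<\theta$.

We show that any finitely many of them have nonempty intersection. It suffices to find a condition forcing them all into $\dot W$. Type (iii) is covered by (a).

Start with the empty condition, and treat the sets of type (i) in order of increasing $\delta_f$, applying 4.3 each time. This is possible because a $\delta$-small condition is $\delta'$-small for all $\delta'\ge\delta$. The resulting condition $p$ has domain disjoint from $\Lambda_t$.

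Next let $\alpha_1<\dots<\alpha_n$ be the ordinals occurring in the sets of type (ii). At the start of step $k$ we have $\operatorname{dom}(p)\cap\Lambda_t\subseteq\Lambda_{t,\alpha_k}$. For each of the finitely many $f$ paired with $\alpha_k$, add to $p$ a compatible member of $\mathcal A_f$. This decides $\dot\tau_f$ and preserves the inclusion. So $\beta(t,\alpha_k)$ is still outside $\operatorname{dom}(p)$, and we give it a value above those just decided. By (c), the condition obtained after step $n$ is as required.

Let $D_t$ be an ultrafilter containing all the sets (i)–(iii). Clause 4.1(a) holds by (iii). Since $\mu_t>\theta$ is regular, (ii) shows that each $f\in\Pi$ is below $x_{\beta(t,\alpha)}$ modulo $D_t$ for all large $\alpha<\mu_t$. Hence $\operatorname{cf}(D_t)=\mu_t$. Finally, $a_f$ meets fewer than $\theta$ of the disjoint sets $\Lambda_t$, so (i) gives 4.1(c). $\blacksquare_{4.4}$

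For the standard facts on lifting embeddings and Easton iterations used below, see [Cu].

**Theorem 4.5.** *Assume GCH. Let $\sigma<\theta<\kappa$, with $\sigma$ regular, $\theta$ Mahlo and $\kappa$ measurable. Force with $\mathbb Q(\kappa)$ and then with the Lévy collapse $\operatorname{Coll}(\sigma,{<}\theta)$, so that $\theta=\sigma^+$. Let $\lambda_i=\theta$ for $i<\kappa$. In the extension there are ideals $I_1,I_2$ on $\kappa$ such that:*

1. *$\operatorname{wsat}(I_\ell)=\theta$, the pcf theorem fails for $(\bar\lambda,I_\ell)$, and $\operatorname{cf}(\Pi/I_\ell)\ge\kappa>\theta^{+\theta}$;*
2. *$\operatorname{pcf}_{I_1}(\bar\lambda)=\{\theta,\theta^+\}$;*
3. *$\operatorname{pcf}_{I_2}(\bar\lambda)$ is the set of regular cardinals in $[\theta,\theta^{+\theta})$, and so has no last element.*

*Proof.* Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and put $\Lambda=j(\kappa)\setminus\kappa$. Let $G\subseteq\mathbb Q(\kappa)$ be generic, and $\mathbf g=\bigcup G$. By closure, $\theta$ is Mahlo in $V[G]$, and $\mathbb Q(\Lambda)$ is the same in $V$ and $V[G]$.

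We have $j(\mathbb Q(\kappa))=\mathbb Q(\kappa)\times\mathbb Q(\Lambda)$, and $j$ is the identity on $\mathbb Q(\kappa)$. So if $G'\subseteq\mathbb Q(\Lambda)$ is generic over $V[G]$, then $j$ lifts to $j^*:V[G]\to M[G\times G']$. Put
$$W=\{A\in\mathcal P(\kappa)^{V[G]}:\kappa\in j^*(A)\}.$$

We check the hypotheses of 4.4 in $V[G]$. Clause (a) is trivial. For $f:\kappa\to\theta$, the value $\tau_f=j^*(f)(\kappa)$ is below $j(\theta)=\theta$, and $f$ takes this value on a member of $W$. This is (b). For $\beta\in\Lambda$, choose $r:\kappa\to\kappa$ in $V$ with $j(r)(\kappa)=\beta$, and let $x_\beta=\mathbf g\circ r$. Then $j^*(x_\beta)(\kappa)=(\bigcup G')(\beta)$, which is (c).

Apply 4.4 twice with $T=\kappa$. The first time let $\mu_t=\theta^+$ for all $t$. The second time let the $\mu_t$ list, with repetitions, the regular cardinals in $(\theta,\theta^{+\theta})$.

The collapse is $\theta$-c.c. So it preserves cofinalities $\ge\theta$, and every new function $\kappa\to\theta$ is pointwise below one in $V[G]$. Extend each $D_t$ to an ultrafilter of the final model. The old functions remain cofinal, so we still have Luzin families, with the same $\mu_t$. Let $I_1,I_2$ be their ideals.

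Now (1) follows from 4.2. For (2), use 4.2(4): a product of fewer than $\theta$ copies of $\theta^+$ has cofinality $\theta^+$.

For (3), note that $\mu^{<\theta}\le\mu^+$ for all $\mu\ge\theta$. This holds in $V$ by GCH, in $V[G]$ by closure, and in the final model by counting nice names. If $a\in[T]^{<\theta}$, then $\sup_{t\in a}\mu_t<\theta^{+\theta}$. Hence $|\prod_{t\in a}\mu_t|<\theta^{+\theta}$, and 4.2(4) applies. $\blacksquare_{4.5}$

By 3.6(1), GCH had to fail in 4.5. It can be kept if the $\lambda_i$ approach $\theta$ from below.

**Theorem 4.6.** *Assume GCH and let $\theta$ be measurable. Let $X$ be the set of inaccessible cardinals below $\theta$, and $\lambda_\alpha=\alpha$ for $\alpha\in X$. In a forcing extension preserving cofinalities and GCH, there is an ideal $I$ on $X$ with $\operatorname{wsat}(I)=\liminf_I\bar\lambda=\theta$ for which the pcf theorem fails.*

*Proof.* Let $\mathbb P$ be the Easton support iteration of length $\theta$ which, at each $\alpha\in X$, adds $\mathbf g_\alpha:\alpha^+\to\alpha$ by conditions of size $<\alpha$. It preserves cofinalities and GCH, and is $\theta$-c.c. So $\theta$ is Mahlo in the extension $V[G]$.

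Let $j:V\to M$ be the ultrapower by a normal measure on $\theta$. Then $j(\mathbb P)=\mathbb P*\dot{\mathbb Q}(\theta^+)*\dot{\mathbb R}$, where the middle factor is computed correctly for $V[G]$. Let $G'\subseteq\mathbb Q(\theta^+)$ be generic over $V[G]$.

In $V[G][G']$, the model $M[G][G']$ is closed under $\theta$-sequences, and $\mathbb R$ is ${\le}\theta$-closed. Only $|j(\theta)|=\theta^+$ maximal antichains of $\mathbb R$ lie in $M[G][G']$. So $V[G][G']$ contains an $\mathbb R$-generic $G''$ over $M[G][G']$, and $j$ lifts to $j^*:V[G]\to M[G][G'][G'']$. Put
$$W=\{A\in\mathcal P(X)^{V[G]}:\theta\in j^*(A)\}.$$

Clause 4.4(a) is clear. For $f\in\Pi$ we have $j^*(f)(\theta)<\theta$, which gives 4.4(b). Each $\beta<\theta^+$ is $j(r)(\theta)$ for some $r\in V$ with $r(\alpha)<\alpha^+$. The function $x_\beta(\alpha)=\mathbf g_\alpha(r(\alpha))$ satisfies $j^*(x_\beta)(\theta)=(\bigcup G')(\beta)$, which gives 4.4(c).

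Apply 4.4 in $V[G]$ with $\Lambda=\theta^+$, $T=\theta$ and $\mu_t=\theta^+$. Then apply 4.2. $\blacksquare_{4.6}$

**Conclusion 4.7.** *The following are equiconsistent over ZFC:*

- *(a) there is a measurable cardinal;*
- *(b) the pcf theorem fails for some $(\bar\lambda,I)$ with $\operatorname{wsat}(I)\le\min\bar\lambda$;*
- *(c) it fails for some $(\bar\lambda,I)$ with $\operatorname{wsat}(I)=\aleph_1$ and all $\lambda_i=\aleph_1$;*
- *(d) GCH holds, and it fails for some $(\bar\lambda,I)$ with $\operatorname{wsat}(I)\le\liminf_I\bar\lambda$.*

*Proof.* Given (a), pass to $L[U]$ to obtain GCH. There are Mahlo cardinals below the measurable, so 4.5 with $\sigma=\aleph_0$ gives (c), and hence (b). Theorem 4.6 gives (d). The converses follow from 3.6. $\blacksquare_{4.7}$

**Remark 4.8.**

1. One cardinal further, the theorem is false in ZFC. Let $\rho$ be regular, $X=\rho$, $\lambda_i=\rho$ and $I=\{\emptyset\}$. Then $\operatorname{wsat}(I)=\rho^+$, and $J_{\le\rho}=[\rho]^{<\rho}$ is not generated by one set over $J_{<\rho}=I$.
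2. The ideal $I_1$ of 4.5 satisfies the hypothesis of [Sh506, 4.3], but $\operatorname{cf}(\Pi/I_1)>\sup\operatorname{pcf}_{I_1}(\bar\lambda)$. So the second assertion of that statement is not provable in ZFC, unless measurable cardinals are inconsistent.
3. We have not proved the lower bound in 4.7(d) without cardinal arithmetic. By 3.5, it reduces to 3.4(3) without the assumption $2^{<\theta}=\theta$. That fact is quoted in this stronger form in [Go], but we have used only the form stated in 3.4.

## References

[AM] U. Abraham and M. Magidor, *Cardinal arithmetic*, Handbook of Set Theory, Springer (2010), 1149–1227.

[Ah] S. Ahmed, *An extension of Shelah's trichotomy theorem*, arXiv:1706.09018.

[Ca] M. Canjar, *Countable ultraproducts without CH*, Ann. Pure Appl. Logic **37** (1988), 1–79.

[Cu] J. Cummings, *Iterated forcing and elementary embeddings*, Handbook of Set Theory, Springer (2010), 775–883.

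[Do] H.-D. Donder, *Regularity of ultrafilters and the core model*, Israel J. Math. **63** (1988), 289–322.

[DJK] H.-D. Donder, R. B. Jensen and B. Koppelberg, *Some applications of the core model*, Lecture Notes in Math. **872**, Springer (1981), 55–97.

[Ei] T. Eisworth, *Successors of singular cardinals*, Handbook of Set Theory, Springer (2010), 1229–1350.

[Go] G. Goldberg, *The Ultrapower Axiom*, arXiv:2006.03293.

[Hu] M. Huberich, *Non-regular ultrafilters*, Israel J. Math. **87** (1994), 275–288.

[KP] K. Kunen and K. Prikry, *On descendingly incomplete ultrafilters*, J. Symbolic Logic **36** (1971), 650–652.

[La] R. Laver, *Saturated ideals and nonregular ultrafilters*, Patras Logic Symposion, North-Holland (1982), 297–305.

[Li] P. Lipparini, *More results on regular ultrafilters in ZFC*, arXiv:0810.5587.

[Mi] W. Mitchell, *$I[\omega_2]$ can be the nonstationary ideal on $\operatorname{Cof}(\omega_1)$*, Trans. Amer. Math. Soc. **361** (2009), 561–601.

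[Ro] J. Roitman, *Non-isomorphic hyper-real fields from non-isomorphic ultrapowers*, Math. Z. **181** (1982), 93–96.

[Sh-g] S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides **29**, Oxford University Press (1994).

[Sh420] S. Shelah, *Advances in cardinal arithmetic*, Finite and Infinite Combinatorics in Sets and Logic (Banff, 1991), Kluwer (1993), 355–383.

[Sh506] S. Shelah, *The pcf theorem revisited*, arXiv:math/9502233 (February 1995).
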